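\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{\mathbb{Z}}

\title{A Tight Lower Bound for Token Swapping\\ on Graphs of Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the token swapping problem, each of the $n$ vertices of a graph holds a token, and the tokens must reach their targets by as few exchanges along edges as possible. Breadth-first search solves the problem in $2^{O(n\log n)}$ time. Miltzow et al.\ excluded $2^{o(n)}$ time, also for bounded degree, under the Exponential Time Hypothesis, which has recently been refuted.

We give a reduction that gains the missing logarithmic factor on graphs of maximum degree three. It turns the problem of tiling a box with a cross-section of $N$ cells into token swapping with only $O(N/\log N)$ vertices. The box may be a three-dimensional cube with an arbitrarily small polynomial thickness in a fourth direction. Hence there is no $2^{o(n\log n)}$ algorithm, unless the $2^{O(N)}$ dynamic program for such tilings can be improved to $2^{o(N)}$ for every tile set. The graph depends only on the tile set and the dimensions of the box, and it is already hard to decide whether all tokens can follow shortest paths.
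\end{abstract}

\section{Introduction}

Many reconfiguration problems can be solved by searching through all configurations, and it is natural to ask whether anything better is possible. We study this question for \emph{token swapping}. The input is a connected graph with $n$ vertices and one token on each vertex. Every token has its own target vertex. A \emph{swap} exchanges the tokens at the two ends of an edge, and we want to bring all tokens to their targets with the fewest swaps. Let $L$ be the sum of the distances from the tokens to their targets. At least $L/2$ swaps are needed, and this number suffices exactly when all tokens can travel along shortest paths~\cite{MNORTU,BMR}.

The problem was posed for general graphs by Yamanaka et al.~\cite{Yamanaka}. Miltzow, Narins, Okamoto, Rote, Thomas, and Uno~\cite{MNORTU} gave a $4$-approximation and observed that breadth-first search takes $2^{O(n\log n)}$ time. Their main theorem says that the problem is NP-complete, is APX-hard, and has no $2^{o(n)}$ algorithm under the Exponential Time Hypothesis (ETH), even for bounded degree. This left a factor $\log n$ in the exponent. Bonnet, Miltzow, and Rz\k{a}\.zewski~\cite{BMR} obtained the same time bound for constant treewidth and diameter. NP-hardness is also known for maximum degree three~\cite{KSY} and for trees~\cite{Trees}, and Hiken and Wein~\cite{HW} showed hardness of approximation below $14/13$.

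In October 2026, subexponential algorithms for 3SAT were announced, refuting the ETH; see~\cite{OpenAI,Brunner,Alman}. Under the weaker Satisfiability Hypothesis~\cite{Brunner}, the reduction of~\cite{MNORTU} still excludes time $2^{n^{1-\varepsilon}}$. But a linear reduction from 3SAT no longer gives an exponential lower bound.

\paragraph*{Our results.}
We show that the factor $\log n$ can be gained, on graphs of the smallest nontrivial degree. An instance of bounded degree is described by $O(n\log n)$ bits. A tight bound therefore calls for a source problem whose complexity is exponential in its input length. We use bounded tiling~\cite{Tilings}. A \emph{tile} is a four-dimensional unit cube with a color on each facet. Fix a finite set of tiles.

\begin{quote}
\textbf{Box Tiling}\\
\textbf{Input:} Integers $s\ge w\ge1$, and a color for each unit facet in the bottom face and in the top face of a box with base $s\times s\times w$ and height $s$.\\
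\textbf{Question:} Can the box be filled with translates of the tiles, so that touching facets have equal colors and the two faces show the given colors?
\end{quote}

The input has $\Theta(s^2w)$ bits. Adding one tile at a time and remembering the colors on the frontier solves the problem in $2^{O(s^2w)}$ time. For $0\le\delta\le1$, the following hypothesis says that this is optimal.

\begin{quote}
\textbf{Tiling Hypothesis $\mathrm{TH}(\delta)$.} For some tile set, Box Tiling with $w=\lceil s^\delta\rceil$ cannot be solved in time $2^{o(s^2w)}$.
\end{quote}

The cases $\delta=0$ and $\delta=1$ concern cubes of dimension three and four. The direct encoding as a formula has $\Theta(s^3w)$ variables, so the new 3SAT algorithms, which save about a factor $\sqrt{\log s}$ in the exponent, are much slower on it than the dynamic program.

\begin{theorem}[Lower Bound]\label{thm:main}
For every tile set there is a polynomial-time reduction from Box Tiling to token swapping with the following properties.
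\begin{enumerate}
\item The graph is connected, has maximum degree three, and has
\[ n=O\bigl(s^2w/\log(2w)\bigr) \]
vertices. It depends only on the tile set, $s$, and $w$.
\item The box can be tiled if and only if $L/2$ swaps suffice.
\end{enumerate}
Consequently, if $\mathrm{TH}(\delta)$ holds for some $\delta>0$, then token swapping cannot be solved in time $2^{o(n\log n)}$, even on graphs of maximum degree three. Under $\mathrm{TH}(0)$, it cannot be solved on these graphs in time $2^{o(n)}$.
\end{theorem}

Thus breadth-first search is conditionally optimal up to a constant factor in the exponent. The bound carries over to the colored version of the problem, which contains the uncolored one.

Two limitations should be stated. The reduction is unconditional, but we do not know how to derive the Tiling Hypothesis from a more established assumption. Also, we do not determine the constant in the exponent: whether there is an $(n!)^{1-\varepsilon}$ algorithm remains open.

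Section~\ref{sec:switch} presents our main gadget, a switch that has degree three and can be used again and again with a new bit each time. Section~\ref{sec:formula} rewrites the tiling problem as a periodic formula. Section~\ref{sec:networks} expresses this formula by networks of switches. The logarithmic factor is gained there: $2^r$ tokens can carry $r2^{r-1}$ bits in their order. Section~\ref{sec:tokens} realizes the networks by tokens. Every token passes through many networks, and a convexity argument lets its single target certify all of them. Section~\ref{sec:finish} combines the steps.

\paragraph*{Related concepts.}
Layered gadgets for optional transpositions appear in the even permutation networks of~\cite{MNORTU}. Storing $\log n$ bits per vertex underlies the $2^{\Omega(n\log n)}$ bounds for graph embedding problems~\cite{Cygan}. Grid-structured constraint problems were used for lower bounds by Marx and Sidiropoulos~\cite{MS}. Our convexity argument goes back to Behrend~\cite{Behrend}. It has been used to obtain unique shortest paths~\cite{CE} and to check many equalities with one sum~\cite{ABHS}. Our graphs are voltage lifts~\cite{GT}, and their timing is that of a marked graph~\cite{Marked}. The only outside result needed for the reduction is Barrington's theorem~\cite{Barrington}.

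\section{Synchronized Switches}\label{sec:switch}

Every token will have one of the \emph{classes} $1,2,3$. The letters $a,b,c$ stand for the three classes in some order. Let
\[ A=\{x\in\Z^3: x_1+x_2+x_3=0\}. \]
The six vectors $e_a-e_b$ are called \emph{directions}. They are spaced at angles of $60^\circ$. The two directions adjacent to $e_a-e_b$ are $e_a-e_c$ and $e_c-e_b$.

\paragraph*{Plans.}
A \emph{plan} is a finite multigraph whose edges have directions and firing times. If an edge has direction $e_a-e_b$ from $u$ to $v$, then it has direction $e_b-e_a$ from $v$ to $u$. It is meant to move a token of class $a$ from $u$ to $v$, and a token of class $b$ back. We say that it \emph{replaces $a$ by $b$} at $u$. Firing times repeat with period $1$, and their residues modulo $1$ are called \emph{phases}.

Apart from two special vertices in each switch, all vertices will be \emph{regular}, meaning one of the following.
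\begin{itemize}
\item A \emph{straight} vertex has two edges with different phases. They replace $a$ by $b$ and $b$ by $a$.
\item A \emph{junction} has three edges, which replace $a$ by $b$, $b$ by $c$, and $c$ by $a$. Their phases are distinct and occur in this cyclic order.
\end{itemize}

For a large integer $M$, a plan defines a graph $G$. Its vertices are the pairs $(u,x)$ of a plan vertex $u$ and a \emph{position} $x\in A/MA$. An edge of direction $d$ from $u$ to $v$ joins $(u,x)$ to $(v,x+d)$ for every $x$, and all these copies fire together. A step of a token of class $c$ is \emph{forward} if its direction is $e_c-e_a$ or $e_c-e_b$. Forward steps are exactly those that increase $x_c$ by one, and no step changes $x_c$ by more than one. We will often use the following consequence.
\begin{quote}
$(*)$ A walk of fewer than $M/2$ forward steps is a shortest path. Every shortest path between its ends consists of forward steps.
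\end{quote}
A \emph{point} is a position together with an integer time, that is, an element of
\[ \Lambda=(A/MA)\times\Z. \]

\paragraph*{Tracks.}
A \emph{track} is a path with directions and increasing firing times, such that consecutive directions are equal or adjacent and consecutive times differ by less than $1$. Its inner vertices can be made regular. Suppose that the incoming edge has direction $e_a-e_b$ and time $t$, and that the outgoing edge has time $t'$.
\begin{itemize}
\item If the outgoing direction is the same, the vertex is straight.
\item If it is $e_a-e_c$, add a loose edge that replaces $c$ by $b$ at a time in $(t',t+1)$.
\item If it is $e_c-e_b$, add a loose edge that replaces $a$ by $c$ at a time in $(t,t')$.
\end{itemize}
The loose edges are called \emph{stubs}. They will be connected later.

A track can have any prescribed first direction, last direction, and sum of directions. Indeed, start with the first direction, turn left through all six directions, and go on until the last one is reached. Repeating directions then changes the sum by an arbitrary element of $A$.

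A \emph{lane} of class $c$ is a track whose edges are all forward for $c$. A token of class $c$ that enters a lane follows it at the listed times. Define the following vectors in $A\times\Z$, with a fixed order of $a,b$ for each $c$:
\[
\sigma_c=\bigl(10(e_c-e_a)+10(e_c-e_b),\,4\bigr),\qquad
\alpha_c=(e_a-e_b,\,0),\qquad \omega=(0,1).
\]
A \emph{piece} of class $c$ is a lane of $20$ edges from an \emph{input} vertex to an \emph{output} vertex. A token that rests on the input at a point $p$ reaches the output at the point $p+\sigma_c$ in a \emph{plain} piece, at $p+\sigma_c+\alpha_c$ in a \emph{shifted} piece, and at $p+\sigma_c+\omega$ in a \emph{slow} piece. The shifted piece uses its two directions $9$ and $11$ times, and the others use each $10$ times. The firing times are spread evenly over the open time interval, with the first and last less than $1/3$ from its ends. Thus pieces of one class can be concatenated to a lane.

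\paragraph*{The switch.}
A \emph{switch} for classes $a,b$ has two \emph{forks} $v,v'$ and four \emph{ports} $u_1,u_2,u_1',u_2'$. Its five \emph{inner} edges are
\[ u_1v,\quad u_2v,\quad vv',\quad v'u_1',\quad v'u_2', \]
all of direction $e_a-e_b$ from left to right. Each port is a junction with two more edges. At $u_i$, the \emph{entry} edge replaces $c$ by $a$ and the \emph{exit} edge replaces $b$ by $c$. At $u_i'$, the entry edge replaces $c$ by $b$ and the exit edge replaces $a$ by $c$.

In every period, each copy of the switch in $G$ has its own \emph{bit}. Let $(i,j)=(1,2)$ if the bit is $0$, and $(i,j)=(2,1)$ otherwise. The edges fire as follows. At the start of the period, both forks hold class $b$.
\[
\begin{array}{l|l}
\text{time} & \text{edges}\\ \hline
0 & \text{entry edges of } u_1,\ u_2,\ u_1'\\
0.01,\ 0.02,\ 0.03 & u_iv,\quad vv',\quad v'u_1'\\
0.04 & \text{exit edge of } u_1'\\
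0.10 & \text{entry edge of } u_2'\\
0.11,\ 0.12,\ 0.13 & u_jv,\quad vv',\quad v'u_2'\\
0.14 & \text{exit edges of } u_1,\ u_2,\ u_2'
\end{array}
\]
The tokens of class $a$ go from $u_i$ to $u_1'$ and from $u_j$ to $u_2'$. The tokens of class $b$ that entered at $u_1'$ and $u_2'$ in the \emph{previous} period go to $u_i$ and $u_j$, respectively. So both pairs pass straight if the bit is $0$, and both pairs cross if it is $1$.

We extend the entry and exit edges to lanes that start at four inputs and end at four outputs. The two lanes at $u_i$ have $5$ edges of each forward direction. The two lanes at $u_i'$ have $5$ edges parallel to their entry or exit edge, and $2$ edges of the other forward direction. Together with three inner edges, every passing token makes $10$ steps in each of its forward directions.

We let each of these lanes turn at the vertex next to the port. This vertex is a junction, which we call a \emph{tap}. At an entry tap, the stub and the preceding lane edge fire $0.02$ and $0.01$ before the entry edge. At an exit tap, the next lane edge and the stub fire $0.01$ and $0.02$ after the exit edge. The remaining times are spread over $(-2,2)$ as in a piece.

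Say that a copy of the switch acts at the point $p=(x,t)$ if $u_1,u_2$ have position $x$ and the table starts at time $t$. It takes two tokens of class $a$ from its inputs at $p-\sigma_a/2$ to its outputs at $p+\sigma_a/2$, and likewise for class $b$. One bit decides whether both pairs cross.

So far, nothing stops one port from being used twice while its neighbor waits. To prevent this, we add four tracks, called \emph{signals}. Each leads from an exit tap to an entry tap, and has their stubs as its first and last edge:
\[
\begin{array}{ll}
u_1'\to u_2' & \text{from time } 0.06 \text{ to time } 0.08,\\
u_2'\to u_1',\quad u_1\to u_2,\quad u_2\to u_1 & \text{from time } 0.16 \text{ to time } 0.98.
\end{array}
\]
We choose the sum of the directions of a signal so that, in $G$, it joins taps of the same copy of the switch. This completes the gadget. It has constant size.

\paragraph*{Assemblies.}
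An \emph{assembly} is a collection of pieces and switches in which the outputs are identified bijectively with inputs of the same class. Each identified vertex is treated as an inner vertex of a lane.

\begin{lemma}\label{lem:complete}
An assembly of $m$ parts can be completed to a plan with $O(m)$ vertices and maximum degree three, in which all vertices except the forks are regular. At most $Q$ phases occur, for an absolute constant $Q$. Every component contains a vertex of degree two.
\end{lemma}
\begin{proof}
For every junction, add a new junction with the opposite cyclic order of classes and three stubs. Now the number of edge ends that replace $a$ by $b$ equals the number that replace $b$ by $a$. This holds for a straight vertex, for a junction together with its new partner, and for the two forks of a switch together. It also holds for the two ends of a complete edge. Hence it holds for the loose stubs.

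Pair each loose stub that replaces $a$ by $b$ with one that replaces $b$ by $a$. Join the two by a path with two new straight vertices, whose middle edge has a phase different from those of both stubs.

There are finitely many kinds of parts, and all further phases can be chosen from a fixed finite set. Every component contains a straight vertex or had a loose stub, so it now has a vertex of degree two.
\end{proof}

A \emph{setting} assigns a bit to every switch at every point of $\Lambda$. It determines a \emph{run} on $G$, infinite in both directions of time, in which each firing is a swap. Edges that fire simultaneously are disjoint. Every step in a run is forward, and a token makes at most $Q$ steps per period.

Tokens that travel through the pieces and switches are called \emph{riders}. They never leave the lanes and the inner edges. All other tokens are \emph{fillers}. Fillers never visit a fork, so their routes do not depend on the setting. Every firing of an edge that is not an inner edge moves a filler.

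Fix an integer $T\ge1$. The \emph{window} is the time interval $(\frac12,T+\frac12]$. The bits that act in it are those at times $1,\dots,T$.

\begin{lemma}\label{lem:rigid}
Place the tokens as in some run at time $\frac12$. Let $S$ be a sequence of swaps in which every step is forward, and in which every filler makes as many steps as it does during the window. Then $S$ has the same effect as the window of a run, for a suitable choice of the bits at times $1,\dots,T$.
\end{lemma}
\begin{proof}
A token on a regular vertex has only one forward step available, and this swap brings in the class that the edge prescribes. Hence $S$ uses the edges at a regular vertex in the same cyclic order as a run does, starting with the same edge. For an edge between regular vertices, identify its $k$-th use in $S$ with its $k$-th firing after time $\frac12$. At a regular vertex, $S$ performs these firings in the order of their times. Consequently, the last firing of a signal can occur only after the first one, provided that the first one lies after time $\frac12$.

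Consider a copy of a switch. At each port, the entry edge, the inner edge, and the exit edge are used in this order. By the signal $u_1\to u_2$, use number $k+1$ of $u_2v$ comes after use number $k$ of $u_1v$. The same holds with the indices exchanged. So the uses of these two edges come in consecutive pairs, one use of each edge. The order within the $k$-th pair defines the bit at time $k$.

The other two signals force $v'u_1'$ and $v'u_2'$ to alternate, starting with $v'u_1'$. Both forks start with class $b$ and change their class in every swap. So at each fork, the uses of $vv'$ alternate with the uses of edges to ports, as in the table. Thus, at every vertex, $S$ performs an initial part of the swaps of the run with these bits, in the same order.

In particular, the fillers follow their routes in the run. By assumption they stop exactly at the end of the window. So every edge that is not an inner edge is used as often as in the window. Each entry edge and each exit edge is used $T$ times. Therefore each inner edge at a port is used $T$ times, and $vv'$ is used $2T$ times. Now $S$ and the window perform the same swaps in the same order at every vertex, so they have the same effect.
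\end{proof}

\section{Reduction to a Periodic Formula}\label{sec:formula}

Given a Box Tiling instance, put
\begin{equation}\label{eq:parameters}
r=\max\{1,\lfloor\tfrac18\log_2w\rfloor\},\qquad \ell=4^r,\qquad F=\lceil w/\ell^3\rceil,
\end{equation}
and assume $M\ge30\ell s$. We use the three vectors
\[ g_1=\sigma_1-\sigma_2,\qquad g_2=\sigma_2-\sigma_3,\qquad g_3=\sigma_1+\sigma_2+\sigma_3. \]
Explicitly, $g_1=(30(e_1-e_2),0)$, $g_2=(30(e_2-e_3),0)$, and $g_3=(0,12)$.

A \emph{node} is a pair $(p,f)\in\Lambda\times\Z_F$. Its \emph{time} is the time of $p$. Its $14$ \emph{neighbors} are $(p,f\pm1)$, $(p\pm g_i,f)$, and $(p\pm\ell g_i,f)$ for $i=1,2,3$. A \emph{periodic formula} is given by a number $h$ and a relation $R\subseteq\{0,1\}^{15h}$ that contains the zero vector. A \emph{solution} assigns $h$ bits to every node so that $R$ holds for each node together with its neighbors.

\begin{lemma}\label{lem:formula}
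There are $h$ and $R$, depending only on the tile set, with the following property. From a Box Tiling instance one can compute two solutions $X^-$ and $X^+$, both invariant under translation by $\ell g_3$, such that:
\begin{enumerate}
\item If the box can be tiled, then for every integer $z_0$ some solution agrees with $X^-$ before time $12\ell z_0$ and with $X^+$ from time $12\ell(z_0+s)$ on.
\item If some solution agrees with $X^-$ at all sufficiently early times and with $X^+$ at all sufficiently late times, then the box can be tiled.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a path $P$ of $w$ vertices in the grid $\{0,\dots,\ell-1\}^3\times\{0,\dots,F-1\}$. It exists because this grid has a Hamiltonian path and at least $w$ vertices. For $z\in\Z$, \emph{layer} $z$ consists of the nodes
\[
\bigl((\ell z_1+\rho_1)g_1+(\ell z_2+\rho_2)g_2+(\ell z+\rho_3)g_3,\ f\bigr),
\qquad 0\le z_1,z_2<s,\quad(\rho_1,\rho_2,\rho_3,f)\in P.
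\]
These nodes are distinct, since $M\ge30\ell s$. They represent the cells of an $s\times s\times w$ box, and adjacent cells are represented by neighbors. The node \emph{above} $(p,f)$ is $(p+\ell g_3,f)$.

The bits of a node encode a label, a color, a flag in $\{0,1\}$, and either a tile or the symbol \emph{idle}. The label is either zero or tells, for each of the six sides of a cell, which neighbor lies on that side, if any. The relation $R$ requires that each node has the same label as the node above. For a node with nonzero label, it also requires a legal encoding and the following.
\begin{itemize}
\item The neighbors named by the label hold tiles if and only if the node does. If so, the tiles match on their common facets.
\item If the node is idle, the node above has the same color and flag.
\item If the node holds a tile, its bottom facet has the color of the node, and its top facet has the color of the node above. The flag of the node above equals the flag of the preceding node in direction $z_1$, or equals $1$ if there is no such node.
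\item A node with flag $1$ and no succeeding node in direction $z_1$ is idle.
\end{itemize}
The zero vector satisfies $R$.

In $X^-$ and $X^+$, the nodes of the layers have their correct labels and are idle. All other nodes are zero. In $X^-$, every layer shows the colors of the bottom face and has flags $0$. In $X^+$, it shows the colors of the top face and has flags $1$. Writing a tiling into the layers $z_0,\dots,z_0+s-1$ proves the first claim.

For the second claim, note that all labels are correct, since they are copied upward. Each layer is connected, so it is either entirely idle or entirely tiled. After $j$ tiled layers, the flags are $1$ exactly for $z_1<j$. No layer can be tiled once $j=s$, and the flags of $X^+$ require $j\ge s$. So exactly $s$ layers are tiled. Idle layers preserve the colors, and hence the tiled layers form a tiling of the box with the prescribed faces.
\end{proof}

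\section{Reduction to Switching Networks}\label{sec:networks}

A \emph{network} has a class $c$, a number $Y$ of \emph{wires}, and $K$ \emph{stages}. Each stage contains some disjoint pairs of wires, called \emph{slots}. The \emph{size} of the network is $Y(K+Y^2)$.

A \emph{system} is a finite set of networks with a perfect matching on their slots, such that matched slots belong to networks of different classes. Each matched pair will become one switch, so we call it a switch already. Every network has a \emph{copy} at every point $p\in\Lambda$, and stage $i$ of this copy lies at $p+i\sigma_c$. As before, a setting gives a bit to every switch at every point. This bit is shared by the two copies whose matched slots lie at that point.

A slot with bit $1$ transposes its two wires. A setting is \emph{valid} if, in every copy of every network, the product of these transpositions, taken stage by stage, is the identity.

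\begin{lemma}\label{lem:networks}
For fixed $h$ and $R$, one can construct a system of total size $O(F\ell/r+2^r\ell)$, in which every network has $K+Y^2=O(\ell)$, with the following property. Each switch at each point is associated with one bit of one node, whose time differs from its own by $O(\ell)$. Giving every switch the value of its associated bit is a bijection from the solutions of the periodic formula to the valid settings.
\end{lemma}
\begin{proof}
We first build networks that transport bits, and then networks that test them.

\emph{Links.} A \emph{link} is a pair of slots of one network that must carry equal bits. A network with two wires and two stages, each with one slot, is a \emph{short link}. Its slots are $\sigma_c$ apart, and its size is constant.

A \emph{stack} has the wires $\{0,1\}^r$ and $\ell$ stages. For $1\le i\le r$ and any two wires that differ only in coordinate $i$, it may have a slot on these wires in both stage $i$ and stage $\ell+1-i$. We claim that each such pair of slots is a link.

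Let $B(\xi)$ be the permutation performed by the first $r$ stages with bits $\xi$. If $B(\xi)$ takes wire $y$ to wire $y'$, then after stage $i$ it has reached the wire $(y'_1,\dots,y'_i,y_{i+1},\dots,y_r)$. So $B(\xi)$ determines $\xi$. The last $r$ stages, with bits $\xi'$, perform $B(\xi')^{-1}$. The whole product is therefore the identity if and only if $\xi=\xi'$, as claimed.

A stack has size $2^{r+1}\ell$ and provides up to $r2^{r-1}$ \emph{long links}. The slots of a long link are $(\ell-O(r))\sigma_c$ apart.

\emph{Connections.} Let $o$ be a sum of $O(1)$ vectors of the forms $\pm\sigma_c$ and $\pm\ell\sigma_c$. We can force two slots at offset $o$ to carry equal bits by joining them with a chain of links. Each link can be traversed in either direction, so $O(1)$ long links and $O(r)$ short links give the offset $o$ exactly. If two slots of the same class $c$ would have to be matched, insert four short links with offsets $\sigma_a,\sigma_b,-\sigma_a,-\sigma_b$ between them. We call the resulting chain a \emph{connection}.

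\emph{Testing $R$.} Barrington's theorem~\cite{Barrington} gives, for any $R\subseteq\{0,1\}^m$, indices $i_1,\dots,i_k$ and permutations $\pi_t^0,\pi_t^1\in S_5$ such that
\[ \pi_1^{\xi_{i_1}}\pi_2^{\xi_{i_2}}\cdots\pi_k^{\xi_{i_k}}=\mathrm{id}\iff\xi\in R. \]
Write each factor as $\pi_t^0$ times a product of transpositions that are present exactly when $\xi_{i_t}=1$. Move the constant factors to one end by conjugating the transpositions. Their product is the identity, because $0\in R$.

This yields a network of constant size on five wires, with slots labeled by the bits of $\xi$, whose product is the identity exactly when $\xi\in R$. By appending pairs of equal slots, we may assume that every bit labels a slot. For each $f\in\Z_F$ we take two such networks, both of class $1$. Their copies at $p$ test $R$ at the node $(p,f)$. The slots of the two networks correspond in pairs, and we call such a pair an \emph{occurrence} of the bit that labels it.

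\emph{Equal occurrences.} Consider the network with wires $0,1,2$ whose four stages have the slots
\[ \{0,1\},\quad\{1,2\},\quad\{0,2\},\quad\{1,2\}, \]
with bits $\beta_1,\dots,\beta_4$. If $\beta_1=0$, wire $0$ is fixed only when $\beta_3=0$, and then the product is the identity exactly when $\beta_2=\beta_4$. If $\beta_1=1$, wire $0$ returns only when $\beta_2=\beta_3=1$, and then the product is the identity exactly when $\beta_4=1$. So the network enforces precisely
\[ \beta_1=\beta_3,\qquad\beta_2=\beta_4,\qquad\beta_1\le\beta_2. \]

Order the occurrences of a bit of a node $(p,f)$ cyclically, in the same way for all $p$. For occurrence $j$, take one such network $N_j$ of class $1$, using its copy at $p$. Add three connections:
\begin{itemize}
\item from the first slot of occurrence $j$ to stage $1$ of $N_j$,
\item from stage $3$ of $N_j$ to stage $2$ of $N_{j-1}$,
\item from stage $4$ of $N_{j-1}$ to the second slot of occurrence $j$.
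\end{itemize}
All their offsets have the form required above. Both slots of occurrence $j$ now carry the same value, and $N_j$ forces this value to be at most that of occurrence $j+1$. Going around the cycle, all values are equal. Conversely, equal values satisfy all these networks. We associate the switches of these connections with the bit in question. Every slot is now matched, and the valid settings correspond to the solutions as stated.

\emph{Size.} There are $O(F)$ networks for the tests and the occurrences, and $O(F)$ connections. The short links have total size $O(Fr)=O(F\ell/r)$. The $O(F)$ long links fit into $O(1+F/(r2^r))$ stacks, of total size $O(2^r\ell+F\ell/r)$. Every connection extends over time $O(\ell)$.
\end{proof}

\section{Reduction to the Token Swapping Problem}\label{sec:tokens}

We turn the system of Lemma~\ref{lem:networks} into an assembly. Consider a network of class $c$, and number its wires $0,\dots,Y-1$. In each stage, wire $y$ passes through a plain piece if it is in no slot. Otherwise it passes through the switch of its slot, in such a way that bit $0$ keeps the two wires of the slot in place.

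After the last stage, wire $y$ continues through $2Y^2$ further pieces. Of these, $y$ are shifted, $y^2$ are slow, and the rest are plain. The last output is identified with the first input of the same wire $y$.

Complete the assembly by Lemma~\ref{lem:complete}. The plan has $O(F\ell/r+2^r\ell)$ vertices. In a run, the riders pass through copies of the networks and are permuted as the setting prescribes. A rider that leaves the copy at $p$ on wire $y$ next \emph{enters} the copy at $p+\lambda_y$ of the same network, again on wire $y$, where
\begin{equation}\label{eq:lambda}
\lambda_y=(K+2Y^2)\,\sigma_c+y\,\alpha_c+y^2\,\omega .
\end{equation}
Under a valid setting, a rider therefore uses one wire $y$ at all its entries, and it visits the copies at the points $p+\Z\lambda_y$. We call these data its \emph{itinerary}. Every itinerary belongs to exactly one rider. This lets us identify the riders of the runs of different valid settings.

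Choose an integer $D$, depending only on the tile set, such that $D\ell$ bounds both the time components of all $\lambda_y$ and the time differences in Lemma~\ref{lem:networks}. Put
\[ T=12\ell(s+2D),\qquad M=10QT. \]
Let $\beta^-$ and $\beta^+$ be the valid settings that belong to $X^-$ and $X^+$. We define a token swapping instance on $G$ as follows.
\begin{itemize}
\item The start placement is that of the run of $\beta^-$ at time $\frac12$.
\item The target placement is that of the run of $\beta^+$ at time $T+\frac12$.
\end{itemize}
Here riders are identified by their itineraries, and fillers by their routes.

\begin{lemma}\label{lem:tokens}
This instance can be solved with $L/2$ swaps if and only if some valid setting agrees with $\beta^-$ at all times $\le0$ and with $\beta^+$ at all times $\ge T+1$.
\end{lemma}
\begin{proof}
We first observe that every token can reach its target by at most $QT<M/2$ forward steps. A filler follows its route. A rider has an entry within the window, since $T>D\ell$. It can follow the run of $\beta^-$ up to this entry and the run of $\beta^+$ afterwards. By $(*)$, every shortest path of a token consists of forward steps. Moreover, the distance of a filler to its target is its number of steps in the window.

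$[\Leftarrow]$ Let $\beta$ be such a setting. The location of a rider at time $\frac12$ is determined by its itinerary and the earlier bits, because we can trace it from its last entry. Hence the run of $\beta$ shows the start placement at that time. The location at time $T+\frac12$ is determined by the itinerary and the later bits, because we can trace it back from its next entry. Hence the run shows the target placement at that time. In between, every token makes at most $QT$ steps, all of them forward. By $(*)$ it follows a shortest path, so the window contains $L/2$ swaps.

$[\Rightarrow]$ In a solution with $L/2$ swaps, every token follows a shortest path. So Lemma~\ref{lem:rigid} applies and gives bits for the times $1,\dots,T$. Extend them by $\beta^-$ in the past and by $\beta^+$ in the future to a setting $\beta$. The run of $\beta$ coincides with that of $\beta^-$ up to time $\frac12$. Since all tokens reach their targets, it coincides with that of $\beta^+$ from time $T+\frac12$ on. It remains to show that $\beta$ is valid.

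Take a rider whose itinerary uses wire $y$. Its last entry before the window is into a copy at some point $p$, on wire $y$. Its first entry after the window is into the copy at $p+k\lambda_y$ for some $k$, also on wire $y$. Suppose that between these entries it leaves $j$ copies, on the wires $y_1,\dots,y_j$. Then
\begin{equation}\label{eq:sum}
\lambda_{y_1}+\dots+\lambda_{y_j}=k\lambda_y
\end{equation}
holds in $\Lambda$.

Computed in $A\times\Z$, each side is the displacement of a token in a run during a time interval of length at most $T+2D\ell\le2T$. Its spatial coordinates are thus at most $3QT<M/2$ in absolute value. So \eqref{eq:sum} holds in $A\times\Z$ as well. The vectors $\sigma_c,\alpha_c,\omega$ are linearly independent, and \eqref{eq:lambda} gives
\[ j=k,\qquad\sum_{i}y_i=ky,\qquad\sum_iy_i^2=ky^2. \]
Hence $\sum_i(y_i-y)^2=0$, and the rider leaves each of these copies on wire $y$.

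The same is true for its earlier and later copies, because $\beta^-$ and $\beta^+$ are valid. So every rider leaves every copy on the wire on which it entered. Every wire of every copy is entered by a rider, and therefore $\beta$ is valid.
\end{proof}

\section{Hardness of the Token Swapping Problem}\label{sec:finish}

We now combine the three reductions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:formula}, \ref{lem:networks}, and~\ref{lem:tokens} with the parameters chosen above. Note that $M\ge30\ell s$, as required in Section~\ref{sec:formula}.

\emph{Correctness.} Suppose that the box can be tiled. Take the solution from Lemma~\ref{lem:formula} with $z_0=D$, and its valid setting. A switch at a time $\le0$ is associated with a node of time at most $D\ell<12\ell z_0$. A switch at a time $\ge T+1$ is associated with a node of time at least $T-D\ell\ge12\ell(z_0+s)$. So the setting agrees with $\beta^-$ and $\beta^+$ as Lemma~\ref{lem:tokens} demands, and $L/2$ swaps suffice.

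Conversely, suppose that $L/2$ swaps suffice. Lemmas~\ref{lem:tokens} and~\ref{lem:networks} give a solution of the formula that agrees with $X^-$ at early times and with $X^+$ at late times. By Lemma~\ref{lem:formula}, the box can be tiled.

\emph{Size.} There are $M^2=O(\ell^2s^2)$ positions, so the number of vertices of $G$ is
\[ O\bigl(s^2(\ell^3F/r+2^r\ell^3)\bigr). \]
By \eqref{eq:parameters}, we have $\ell^3F=O(w)$ and $2^r\ell^3=2^{7r}=O(w^{7/8})=O(w/r)$. Also $r=\Theta(\log(2w))$. Thus $G$ has $O(s^2w/\log(2w))$ vertices.

The graph has maximum degree three, and the prescribed colors affect only the placements. The graph and both placements can be computed in polynomial time, the latter by simulating $O(T)$ periods of the two runs.

\emph{Connectivity.} Each component of $G$ has a vertex of degree two, by Lemma~\ref{lem:complete}. Add a path with one new vertex per component, and join each new vertex to a vertex of degree two in its component. The tokens on the path start at their targets. This keeps the maximum degree at three and at most doubles the number of vertices. Every token has its target in its own component of $G$, so no shortest path of a token uses a new edge. The answer is therefore unchanged.

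\emph{Running times.} If $w=\lceil s^\delta\rceil$ with $\delta>0$, then $n=O(s^2w/\log s)$ and hence $n\log n=O(s^2w)$. A $2^{o(n\log n)}$ algorithm for token swapping on graphs of maximum degree three would solve Box Tiling in time $2^{o(s^2w)}$ for every tile set, contrary to $\mathrm{TH}(\delta)$. If $w=1$, then $n=O(s^2)$, and a $2^{o(n)}$ algorithm contradicts $\mathrm{TH}(0)$ in the same way.
\end{proof}

\end{document}
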